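\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ep}{\bigwedge\nolimits}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[The fractional $GL(N)$-gauge]{The fractional $GL(N)$-gauge in all dimensions and for large potentials}
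\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all $n\ge1$ and $s\in(0,1)$ we solve $\div_s(A\Omega-d_sA)=0$ on $\R^n$ with $A,A^{-1}$ bounded, when the antisymmetric nonlocal potential $\Omega$ is small in the Lorentz space $L^{(n/s,2)}$. The exponent $2$ is optimal. Without any smallness we obtain conservation laws on the complement of an arbitrary ball, and we show that a global gauge need not exist. For $n=1$, $s=\frac12$, the case treated by Da Lio, Mazowiecka, and Schikorra, it suffices that $\|\Omega\|_{L^2}^2<8\pi$, and the gauge satisfies a Harnack inequality with best possible constant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rivi\`ere \cite{R07} discovered that the system $-\Delta u=\Omega\cdot\nabla u$ on a two-dimensional disk is a conservation law whenever $\Omega$ is antisymmetric and small in $L^2$. By perturbing Uhlenbeck's Coulomb gauge \cite{U82} he found a bounded invertible matrix field $A$ with $\div(A\Omega-\nabla A)=0$. In dimension $n\ge3$ such a gauge was constructed by Guo and Xiang \cite{GX24} for potentials small in $L^{(n,2)}$. See also Bayer \cite{B26}, who shows that continuity of solutions fails when the second Lorentz exponent exceeds $2$.

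Antisymmetric potentials entered the theory of fractional harmonic maps with the work of Da Lio and Rivi\`ere \cite{DLR11}. Mazowiecka and Schikorra \cite{MS18} then introduced a calculus of nonlocal vector fields in which the potential is itself a nonlocal operator. It was used in higher dimensions in \cite{MPS21}. In this calculus a vector field is a function $F(x,y)$ on $\R^n\times\R^n$, and for $s\in(0,1)$ one sets
\[
 \dif\mu=\frac{\dif x\dif y}{|x-y|^n},\qquad
 d_su(x,y)=\frac{u(x)-u(y)}{|x-y|^s},\qquad
 \div_sF[\vp]=\iint F\,d_s\vp\dif\mu ,
\]
and $F\cdot G(x)=\int F(x,y)G(x,y)|x-y|^{-n}\dif y$. The operator $\cL=\div_sd_s$ is a positive multiple of $(-\Delta)^s$. We write $L^q_{od}=L^q(\Ep^1_{od}\R^n)$ and $L^{(q,\rho)}_{od}$ for the Lebesgue and Lorentz spaces of $\mu$. The systems in question are
\begin{equation}\label{eq:system}
 \cL u=\Omega\cdot d_su+f,\qquad \Omega_{ij}=-\Omega_{ji},\quad 1\le i,j\le N,
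\end{equation}
and the gauge equation is
\begin{equation}\label{eq:gauge}
 \div_s(A\Omega-d_sA)=0 .
\end{equation}
A function multiplying a vector field is evaluated at $x$ unless indicated otherwise. We measure $\Omega$ in the Hilbert--Schmidt norm and in the scaling invariant space
\[
 X\coloneqq L^{(n/s,2)}_{od}.
\]
For $n=1$ and $s=\frac12$ this is $L^2_{od}$. A \emph{gauge} is a solution of \eqref{eq:gauge} on $\R^n$ with $A,A^{-1}\in L^\infty$ and $d_sA\in X$.

Da Lio, Mazowiecka, and Schikorra \cite[Theorem 1.1]{DMS22} proved that a gauge exists if $n=1$, $s=\frac12$, and $\|\Omega\|_{L^2_{od}}$ is below an unspecified constant. To our knowledge this is the only existence result for \eqref{eq:gauge}. Our first theorem covers every dimension and every order.

\begin{theorem}\label{th:main}
Let $n\ge1$ and $s\in(0,1)$. There are $\sigma,C>0$, depending only on $n$ and $s$, such that every antisymmetric $\Omega$ with $\|\Omega\|_X<\sigma$ has a gauge $A$ with
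\[
 \|d_sA\|_X\le C\|\Omega\|_X,\qquad |AA^\top-I|_{\rm op}\le C\|\Omega\|_X^2\quad\text{a.e.}
\]
Moreover, $\|d_sA\|_{L^q_{od}}\le C(n,s,q)\|\Omega\|_{L^q_{od}}$ for all $q\in(1,\infty)$.
\end{theorem}

The second theorem has no smallness assumption. The defect in \eqref{eq:gauge} can be moved into a ball, as small or as far away as we like.

\begin{theorem}\label{th:large}
Let $E\subset\R^n$ be an open ball, and let $\Omega\in X$ be antisymmetric with $\Omega(x,y)=0$ for $x\in E$. For every $\eps>0$ there is a matrix field $A\in L^\infty(\R^n)$ with $d_sA\in X$,
\[
 \div_s(A\Omega-d_sA)\in C_c^\infty(E),\qquad
 |AA^\top-I|_{\rm op}\le\eps\quad\text{a.e. in }\R^n\setminus E .
\]
If in addition $\Omega\in L^q_{od}$ for some $q\in(1,\infty)$, then $d_sA\in L^q_{od}$.
\end{theorem}

Outside $E$ the system \eqref{eq:system} does not involve the values $\Omega(x,y)$ with $x\in E$. So the conservation law needs neither smallness nor vanishing of $\Omega$.

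\begin{corollary}[Conservation law]\label{co:law}
Let $q\in(1,\infty)$, let $\Omega\in X\cap L^q_{od}$ be antisymmetric, let $E$ be any open ball, and put $D=\R^n\setminus\overline E$. There are $A\in L^\infty\cap\dot W^{s,q}(\R^n)$ with $A^{-1}\in L^\infty(D)$, and $B\in L^q_{od}$ with $\div_sB=0$ in $D$, such that the following holds. For $u\in\dot W^{s,q'}\cap(L^{q'}+L^\infty)$ and $f\in L^1_{loc}+(W^{s,q})^*$, the system \eqref{eq:system} holds in $D$ if and only if
\[
 \div_s(A\,d_su-B^*u)=Af\quad\text{in }D,\qquad\text{where }B^*(x,y)=B(y,x).
\]
If $\|\Omega\|_X<\sigma$ one can take $D=\R^n$.
\end{corollary}

The hypotheses of both theorems are needed.

\begin{theorem}\label{th:counter}
Let $n\ge1$, $s\in(0,1)$, $N\ge2$. There are antisymmetric potentials with the following properties.
\begin{enumerate}
\item Given $\rho>2$, the norm of $\Omega$ in $L^{(n/s,\rho)}_{od}$ is as small as we wish, but no $A\in L^\infty(\R^n)$ solving \eqref{eq:gauge} near $0$ has a bounded inverse near $0$.
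\item $\Omega\in L^1_{od}\cap L^\infty_{od}$ vanishes for $|x|\ge1$, and every $A\in L^\infty(\R^n)$ solving \eqref{eq:gauge} in $\R^n$ has $\det A=0$ a.e. outside $B_1$.
\item $\Omega\in L^1_{od}\cap L^\infty_{od}$, and every $A\in L^\infty(\R^n)$ solving \eqref{eq:gauge} in $B_1$ is continuous in $B_1$ with $\det A(0)=0$.
\end{enumerate}
\end{theorem}

By Theorem~\ref{th:main} and (1), smallness in the Lebesgue space $L^{n/s}_{od}$ guarantees a gauge exactly when $n=1$ and $s\ge\frac12$. By (2), smallness cannot be dropped from Theorem~\ref{th:main}, nor from \cite[Theorem 1.1]{DMS22}. By (3), the vanishing condition cannot be dropped from Theorem~\ref{th:large}.

In the setting of \cite{DMS22} we also obtain explicit constants.

\begin{theorem}\label{th:explicit}
Let $n=1$, $s=\frac12$, $N\ge2$.
\begin{enumerate}
\item If $\Omega$ is antisymmetric and $\kappa\coloneqq\frac1{8\pi}\|\Omega\|^2_{L^2_{od}}<1$, there is a gauge with
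\begin{equation}\label{eq:harnack}
 \essinf|eA|^2\ge(1-\kappa)\esssup|eA|^2\quad\text{for all row vectors }e\in\R^N .
\end{equation}
\item If $8\pi$ is replaced by a larger number, then for some arbitrarily small $\Omega$ no gauge satisfies \eqref{eq:harnack}.
\item For every $\eps>0$ there is an antisymmetric $\Omega$ with $\|\Omega\|^2_{L^2_{od}}<16\pi^2+\eps$ that has no gauge.
\end{enumerate}
\end{theorem}

Thus the constant in \eqref{eq:harnack} is optimal. The exact threshold on $\|\Omega\|^2_{L^2_{od}}$ for mere existence lies in $[8\pi,16\pi^2]$; we do not determine it.

The constructions in \cite{R07,GX24,B26,DMS22} all start from a Coulomb gauge. We work directly with the linear equation \eqref{eq:gauge}. By antisymmetry, the averages of a row of $A$ only rotate, to first order, as the scale changes. Their length changes by a quadratic term, which is integrable over all scales when $\Omega\in X$. Theorem~\ref{th:large} uses unique continuation for $(-\Delta)^s$, in the spirit of the approximation theorems of Dipierro--Savin--Valdinoci \cite{DSV17} and Ghosh--Salo--Uhlmann \cite{GSU20}. Theorem~\ref{th:explicit} rests on a sharp inequality of Wente type. The fractional Wente inequality is due to \cite{MS18}, and the best constant in the local one to \cite{Ba96,T97}.

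\section{Preliminaries and useful tools}

The constants in Sections~2 and~3 do not depend on $N$. Put $\langle x\rangle=1+|x|$. A Schwartz function $\vp$ satisfies
\[
 \cL\vp(x)=2\,\mathrm{P.V.}\!\int\frac{\vp(x)-\vp(y)}{|x-y|^{n+2s}}\dif y,\qquad
 |\cL\vp|\lesssim\langle x\rangle^{-n-2s},\qquad \int\cL\vp=0 .
\]
Splitting the integral at $|x-y|=\langle x\rangle/2$ gives
\begin{equation}\label{eq:tail}
 \int|d_s\vp(x,y)|^\ell\frac{\dif y}{|x-y|^n}\lesssim\langle x\rangle^{-n-s\ell},\qquad 1\le\ell<\infty .
\end{equation}
In particular $d_s\vp\in L^1_{od}\cap L^\infty_{od}$. For $a\in L^1+L^\infty$ we define $\cL a[\vp]=\int a\,\cL\vp$. This equals $\iint d_sa\,d_s\vp\dif\mu$ when the latter converges absolutely. Such an $a$ is smooth on every open set on which $\cL a$ is smooth. A bounded $a$ with $\cL a=0$ in $\R^n$ is constant \cite{F16}. Equation \eqref{eq:gauge} says that each row $a$ of $A$ solves $\cL a=\div_s(a\Omega)$.

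We use real interpolation in the form $(L^{q_0},L^{q_1})_{\theta,\rho}=L^{(q,\rho)}$, where $q_0<q_1$ and $\frac1q=\frac{1-\theta}{q_0}+\frac\theta{q_1}$; see \cite[Theorem 5.3.1]{BL76}. In the $K$-functional it suffices to consider decompositions $F=F_0+F_1$ with $|F_i|\le|F|$.

Call a vector field $V$ \emph{tame} if it is bounded and has compact support in $\{x\ne y\}$. Then
\[
 \div_sV(x)=\int\frac{V(x,y)-V(y,x)}{|x-y|^{n+s}}\dif y
\]
is bounded, compactly supported, and has integral zero. Let $G$ be the fundamental solution of $\cL$, a multiple of $|x|^{2s-n}$, or of $\log|x|$ if $n=2s$. Set
\[
 TV\coloneqq G*\div_sV,\qquad\text{so that}\quad\cL TV=\div_sV .
\]

\begin{lemma}\label{la:T}
If $V$ is tame, then $TV$ is locally H\"older continuous and tends to $0$ at infinity. If $F$ is tame, then $b\mapsto T(bF)$ is compact on $C_0(\R^n)$. For $1<q<\infty$ and $1\le\rho\le\infty$,
\begin{equation}\label{eq:hodge}
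 \|d_sTV\|_{L^{(q,\rho)}_{od}}\lesssim\|V\|_{L^{(q,\rho)}_{od}} .
\end{equation}
\end{lemma}

\begin{proof}
For $|h|\le1$ we have $\|G(\cdot+h)-G\|_{L^1(B_R)}\le C_R|h|^s$. Since $\div_sV$ has integral zero, $TV=O(|x|^{2s-n-1})$ at infinity. Both bounds are uniform over bounded sets of fields with a common compact support in $\{x\neq y\}$, so the Arzel\`a--Ascoli theorem gives the compactness.

For $\rho=q$, \eqref{eq:hodge} is the estimate in the nonlocal Hodge decomposition \cite[Lemma A.1]{DMS22}. Indeed, $\div_sV$ has norm at most $\|V\|_{L^q_{od}}$ in $(\dot W^{s,q'})^*=\dot B^{-s}_{q,q}$, and $\cL^{-1}$ maps this space to $\dot B^s_{q,q}=\dot W^{s,q}$. By the Marcinkiewicz--Zygmund theorem the constant is unchanged for $V$ with values in a Euclidean space. The general case follows by interpolation, since $|V_i|\le|V|$ implies that $V_i$ is tame.
\end{proof}

Fix exponents with $\frac{2n}{n+s}<p_0<\frac ns<p_1<\infty$. This is possible because $s<n$, and it gives $p_0>1$. Let $\Sigma=L^{p_0}_{od}+L^{p_1}_{od}$. For $z\in\R^n$ and $r>0$ put
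\[
 a^{z,r}(x)=a(z+rx),\qquad F^{z,r}(x,y)=r^sF(z+rx,z+ry).
\]
Then $d_s(a^{z,r})=(d_sa)^{z,r}$ and $\|F^{z,r}\|_{L^q_{od}}=r^{s-n/q}\|F\|_{L^q_{od}}$. Therefore
\[
 \|F^{z,r}\|_\Sigma=r^{s-n/p_0}K\big(r^{n/p_0-n/p_1},F;L^{p_0}_{od},L^{p_1}_{od}\big),
\]
and the interpolation identity becomes
\begin{equation}\label{eq:scales}
 \int_0^\infty\|F^{z,r}\|_\Sigma^2\,\frac{\dif r}r\approx\|F\|_X^2\qquad\text{for every }z .
\end{equation}

\begin{lemma}\label{la:osc}
Let $\phi,\psi$ be Schwartz functions with $\int\phi=1$. For bounded $a$ and $m=\int a\phi$,
\[
 \iint|a(x)-m|\,|F|\,|d_s\psi|\dif\mu\le C(\phi,\psi)\,\|d_sa\|_\Sigma\|F\|_\Sigma .
\]
\end{lemma}

\begin{proof}
Choose $t\in(0,s)$ with $t\ge n(\frac2{p_0}-1)$, so that $W^{t,p_0}(B_1)\subset L^{p_0'}(B_1)$. The restriction of $|x-y|^{s-t}$ to $B_1\times B_1$ belongs to $L^1_{od}\cap L^\infty_{od}$. By the Sobolev--Poincar\'e and H\"older inequalities,
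\begin{equation}\label{eq:poincare}
 \|a-(a)_{B_1}\|_{L^{p_0'}(B_1)}\lesssim[a]_{W^{t,p_0}(B_1)}\lesssim\|d_sa\|_\Sigma .
\end{equation}
For $k\ge0$ we have $\|F^{0,2^k}\|_\Sigma\le2^{k\gamma}\|F\|_\Sigma$ with $\gamma=s-n/p_1\in(0,s)$. We apply \eqref{eq:poincare} to the functions $a^{0,2^k}$ and sum the differences of consecutive averages to get
\[
 \Big(2^{-kn}\int_{B_{2^k}}|a-(a)_{B_1}|^{p_0'}\Big)^{1/p_0'}\lesssim2^{k\gamma}\|d_sa\|_\Sigma .
\]
Since $\phi$ decays rapidly, this gives $|m-(a)_{B_1}|\lesssim\|d_sa\|_\Sigma$, so we may replace $(a)_{B_1}$ by $m$. For $\ell\in\{p_0',p_1'\}$ we have $\ell\le p_0'$, and \eqref{eq:tail} yields
\[
 \iint|a(x)-m|^\ell|d_s\psi|^\ell\dif\mu\lesssim\sum_{k\ge0}2^{k(\gamma-s)\ell}\|d_sa\|_\Sigma^\ell\lesssim\|d_sa\|_\Sigma^\ell .
\]
The claim follows from H\"older's inequality, applied to the two parts of $F$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

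Antisymmetry is used only in the following a priori estimate.

\begin{proposition}\label{pr:apriori}
Let $\Omega$ be tame and antisymmetric, and let $a$ be a bounded row vector field with $a=e+T(a\Omega)$ for some $e\in\R^N$. Then
\[
 \osc_{\R^n}|a|^2\le C_0(n,s)\,\|\Omega\|_X^2\,\|a\|_{L^\infty}^2 .
\]
\end{proposition}

\begin{proof}
Fix a real Schwartz function $\phi$ with $\hat\phi=1$ near the origin. The Fourier transform of $-n\phi-x\cdot\nabla\phi$ is $\xi\cdot\nabla\hat\phi$, which vanishes near the origin. Hence $-n\phi-x\cdot\nabla\phi=\cL\psi$ for a real Schwartz function $\psi$.

Fix $z$ and let $m(r)=\int a^{z,r}\phi$. By Lemma~\ref{la:T}, $m(r)\to a(z)$ as $r\to0$ and $m(r)\to e$ as $r\to\infty$. Since $\cL a^{z,r}=\div_s(a^{z,r}\Omega^{z,r})$,
\[
 r\,m'(r)=\int a^{z,r}\cL\psi=\iint a^{z,r}(x)\,\Omega^{z,r}\,d_s\psi\dif\mu .
\]
We take the scalar product with $m(r)$. Antisymmetry gives $\langle m\,\Omega^{z,r},m\rangle=0$ pointwise, so
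\[
 \frac r2\frac{\dif}{\dif r}|m|^2=\iint\big\langle(a^{z,r}(x)-m)\,\Omega^{z,r},\,m\big\rangle\,d_s\psi\dif\mu .
\]
Now $|m|\lesssim\|a\|_{L^\infty}$. Lemma~\ref{la:osc}, the Cauchy--Schwarz inequality, and \eqref{eq:scales} give
\[
 \big||a(z)|^2-|e|^2\big|
 \lesssim\|a\|_{L^\infty}\int_0^\infty\|(d_sa)^{z,r}\|_\Sigma\|\Omega^{z,r}\|_\Sigma\frac{\dif r}r
 \lesssim\|a\|_{L^\infty}\|d_sa\|_X\|\Omega\|_X .
\]
Finally, $\|d_sa\|_X\lesssim\|a\|_{L^\infty}\|\Omega\|_X$ by \eqref{eq:hodge}.
\end{proof}

For $\Omega\in X$ let $\Omega_k$ be equal to $\Omega$ where $|\Omega|,|x|,|y|\le k$ and $|x-y|\ge1/k$, and zero elsewhere. These fields are tame, and they are antisymmetric if $\Omega$ is.

\begin{lemma}\label{la:existence}
Let $\Omega\in X$ and $0\le\kappa<1$. Assume that for all $k$ and $e$, every bounded solution of $a=e+T(a\Omega_k)$ satisfies $\osc|a|^2\le\kappa\|a\|^2_{L^\infty}$. Then $\Omega$ has a gauge $A$ satisfying \eqref{eq:harnack} and, for $1<q<\infty$ and $1\le\rho\le\infty$,
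\begin{equation}\label{eq:bounds}
 (1-\kappa)I\le AA^\top\le\frac{I}{1-\kappa},\qquad
 \|d_sA\|_{L^{(q,\rho)}_{od}}\lesssim\frac{\|\Omega\|_{L^{(q,\rho)}_{od}}}{\sqrt{1-\kappa}} .
\end{equation}
\end{lemma}

\begin{proof}
A solution tends to $e$ at infinity, so the assumption implies
\[
 (1-\kappa)|e|^2\le(1-\kappa)\sup|a|^2\le\inf|a|^2\le|e|^2 .
\]
Taking $e=0$, we see that $b\mapsto b-T(b\Omega_k)$ is injective on $C_0(\R^n,\R^N)$. By Lemma~\ref{la:T} and the Fredholm alternative it is bijective. Hence there is a matrix field with $A_k=I+T(A_k\Omega_k)$. The inequalities above, applied to $a=eA_k$, together with \eqref{eq:hodge}, show that $A_k$ satisfies \eqref{eq:harnack} and \eqref{eq:bounds}.

In particular $d_sA_k$ is bounded in $X\subset\Sigma$. By \eqref{eq:poincare}, rescaled, $A_k$ is bounded in $W^{t,p_0}_{loc}$. So a subsequence converges a.e. to some $A$. The bounds pass to the limit, the last one by Fatou's lemma. By dominated convergence, so does the identity
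\[
 \int A_k\,\cL\vp=\iint A_k\Omega_k\,d_s\vp\dif\mu,\qquad\vp\in C_c^\infty(\R^n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\sigma^2=1/(2C_0)$. Since $\|\Omega_k\|_X\le\|\Omega\|_X$, Proposition~\ref{pr:apriori} allows us to apply Lemma~\ref{la:existence} with $\kappa=C_0\|\Omega\|_X^2\le\frac12$. All the estimates follow from \eqref{eq:bounds}.
\end{proof}

\section{Large potentials --- Proof of Theorem~\ref{th:large}}

For functions $\alpha,\beta$ on $\R^n$ put
\[
 [\alpha,\beta](x,y)\coloneqq-|x-y|^{n+s}\alpha(x)\beta(y).
\]
Suppose that one of $\alpha,\beta$ is bounded with compact support and the other is bounded by $C\langle\cdot\rangle^{-n-2s}$. Then $[\alpha,\beta]\in L^1_{od}\cap L^\infty_{od}$. If moreover $\beta$ is scalar with $\int\beta=0$, then for bounded $A$
\[
 \div_s(A[\alpha,\beta])[\vp]=-\iint A(x)\alpha(x)\beta(y)\big(\vp(x)-\vp(y)\big)\dif x\dif y=\int A\alpha\int\beta\vp ,
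\]
that is,
\begin{equation}\label{eq:rankone}
 \div_s(A[\alpha,\beta])=\Big(\int A\alpha\Big)\beta .
\end{equation}
We use this with $\beta$ in the space
\[
 \mathcal B\coloneqq\Big\{\cL\phi+\eta\colon\ \phi,\eta\in C_c^\infty(E),\ \int\eta=0\Big\}.
\]

\begin{lemma}\label{la:dense}
Consider the scalar fields $[\alpha,\beta]$ with $\beta\in\mathcal B$ and with $\alpha$ bounded, compactly supported, and zero on $E$. Their span is dense in $\{F\in X\colon F(x,y)=0\text{ for }x\in E\}$.
\end{lemma}

\begin{proof}
Let $\Phi\in X^*=L^{((n/s)',2)}_{od}$ annihilate these fields. We must show that $\Phi=0$ for $x\notin E$. For $\alpha$ as above set
\[
 u_\alpha(y)=\int\alpha(x)\Phi(x,y)|x-y|^s\dif x .
\]
Since $[|\alpha|,\langle\cdot\rangle^{-n-2s}]\in X$, we have $\int|u_\alpha|\langle y\rangle^{-n-2s}\dif y<\infty$. Also $\int u_\alpha\beta=0$ for all $\beta\in\mathcal B$. Taking $\beta=\eta$ shows that $u_\alpha$ equals a constant $c$ on $E$. Taking $\beta=\cL\phi$ shows that $\cL(u_\alpha-c)=0$ in $E$. By Lemma~\ref{la:ucp}, $u_\alpha=c$ a.e. in $\R^n$.

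As $\alpha$ is arbitrary, $\Phi(x,y)=\Phi_0(x)|x-y|^{-s}$ for $x\notin E$, with some function $\Phi_0$. Suppose $|\Phi_0|\ge\lambda>0$ on a set $S$ of positive measure. Then $|\Phi|\ge\lambda$ on $\{x\in S,\ |x-y|<1\}$, which has infinite $\mu$-measure. This is impossible for $\Phi\in X^*$, so $\Phi_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:large}]
Applying Lemma~\ref{la:dense} to the entries of $\Omega$ above the diagonal, we write
\[
 \Omega=\Omega'+\sum_{j=1}^J[\alpha_j,\cL\phi_j+\eta_j].
\]
Here the $\alpha_j$ take values in $so(N)$, the functions $\phi_j,\eta_j$ are as in the definition of $\mathcal B$, and $\Omega'$ is antisymmetric with $\|\Omega'\|_X$ as small as we wish. Theorem~\ref{th:main} gives a gauge $A'$ for $\Omega'$ with $|A'A'^\top-I|_{\rm op}\le\eps$. Define
\[
 C_j=\int A'\alpha_j,\qquad A=A'+\sum_jC_j\phi_j .
\]
Then $A=A'$ outside $E$. Since $\Omega$ vanishes for $x\in E$, we have $A\Omega=A'\Omega$. By \eqref{eq:rankone},
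\[
 \div_s(A\Omega-d_sA)=\div_s(A'\Omega'-d_sA')+\sum_jC_j(\cL\phi_j+\eta_j)-\sum_jC_j\cL\phi_j=\sum_jC_j\eta_j ,
\]
which belongs to $C_c^\infty(E)$. Clearly $d_sA\in X$. If $\Omega\in L^q_{od}$, then $\Omega'\in L^q_{od}$, so $d_sA'$ and $d_sA$ lie in $L^q_{od}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:law}]
We set $\Omega(x,y)=0$ for $x\in E$, which does not affect \eqref{eq:system} in $D$. Take $A$ from Theorem~\ref{th:large} with $\eps=\frac12$, or from Theorem~\ref{th:main} if $D=\R^n$, and put $B=A\Omega-d_sA$. Let $Y$ be the space of row vector fields in $L^\infty\cap W^{s,q}$ with compact support in $D$. For $\zeta\in Y$ let
\[
 \mathcal R[\zeta]=\iint\big(d_s\zeta-\zeta(x)\Omega\big)d_su\dif\mu-f[\zeta].
\]
Call a sequence convergent in $Y$ if it converges in $W^{s,q}$ and boundedly a.e., with supports in a fixed compact subset of $D$. Both $\mathcal R$ and multiplication by $A$ are continuous along such sequences, and $C_c^\infty(D)$ is dense by mollification. Moreover $\zeta A^{-1}\in Y$ for $\zeta\in C_c^\infty(D)$. Hence \eqref{eq:system} holds in $D$ if and only if $\mathcal R[\vp A]=0$ for all $\vp\in C_c^\infty(D,\R^N)$.

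From $d_s(\vp A)=d_s\vp\,A(y)+\vp(x)d_sA$ we get
\[
 \mathcal R[\vp A]=\iint\big(d_s\vp\,A(y)\,d_su-\vp(x)B\,d_su\big)\dif\mu-f[\vp A].
\]
In components, $\vp_i(x)d_su_k=d_s(\vp_iu_k)-u_k(y)d_s\vp_i$. By \eqref{eq:tail}, $\vp_iu_k\in W^{s,q'}$, and it has compact support in $D$. Thus $\iint B_{ik}\,d_s(\vp_iu_k)\dif\mu=0$. Exchanging $x$ and $y$ in the remaining terms gives
\[
 \mathcal R[\vp A]=\iint d_s\vp\,\big(A(x)d_su-B^*u(x)\big)\dif\mu-f[\vp A].\qedhere
\]
\end{proof}

\section{Counterexamples --- Proof of Theorem~\ref{th:counter}}\label{s:counter}

Let $\J$ be the antisymmetric matrix with $\J_{12}=-\J_{21}=1$ and all other entries zero. We take $\Omega=\omega\J$ with $\omega$ real. If $(a_1,\dots,a_N)$ is a row of a solution of \eqref{eq:gauge}, then $a=a_1+ia_2$ solves
\begin{equation}\label{eq:complex}
 \cL a=i\div_s(a\omega).
\end{equation}

\begin{proof}[Proof of (1)]
Choose real functions $\phi\in C_c^\infty(B_1)$ with $\phi=1$ on $B_{1/2}$, and $\alpha\in C_c^\infty(B_2\setminus\overline{B_1})$ with $\int\alpha=1$. For $j\ge1$ let $r_j=4^{-j}$, $\eps_j=\eps j^{-1/2}$, $\phi_j=\phi(\cdot/r_j)$, and $\alpha_j=r_j^{-n}\alpha(\cdot/r_j)$. Put
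\[
 \omega=\sum_{j\ge1}\eps_j[\alpha_j,\cL\phi_j].
\]
We have $[\alpha_j,\cL\phi_j](x,y)=r_j^{-s}[\alpha,\cL\phi](x/r_j,y/r_j)$. Its norms in $L^1_{od}$ and $L^\infty_{od}$ are $Cr_j^{n-s}$ and $C'r_j^{-s}$. So the series converges in $L^1_{od}$, and for $k\in\mathbb Z$ and $r_k=4^{-k}$,
\[
 r_k^{s-n}K(r_k^n,\omega;L^1_{od},L^\infty_{od})\lesssim\sum_j\eps_j\min\big\{(r_j/r_k)^{n-s},(r_k/r_j)^s\big\}.
\]
The $\ell^\rho$-norm in $k$ of the left side is equivalent to the norm of $\omega$ in $L^{(n/s,\rho)}_{od}$. By Young's inequality it is at most $C\|(\eps_j)\|_{\ell^\rho}\le C_\rho\eps$, because $\rho>2$.

Let $a$ be bounded and solve \eqref{eq:complex} near $0$. Put $m_j=\int a\alpha_j$ and $v=i\sum_j\eps_jm_j\phi_j\in L^1$. By \eqref{eq:rankone}, $\cL(a-v)=0$ near $0$, so $h=a-v$ is smooth near $0$. On the annulus $S_k=B_{2r_k}\setminus\overline{B_{r_k}}$, which supports $\alpha_k$, the function $v$ is the constant $i\sum_{j<k}\eps_jm_j$. Hence, for large $k$,
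\[
 a=m_k+O(r_k)\ \text{ on }S_k,\qquad m_{k+1}=(1+i\eps_k)m_k+O(r_k).
\]
Let $P_k=\prod_{j<k}(1+i\eps_j)$. Since $\sum\eps_j^2=\infty$, the moduli $|P_k|$ increase to infinity, and so $m_k/P_k\to0$. Summing the recursion from $k$ to $\infty$ gives
\[
 \frac{|m_k|}{|P_k|}\lesssim\sum_{j\ge k}\frac{r_j}{|P_{j+1}|}\lesssim\frac{r_k}{|P_k|}.
\]
Thus $a=O(r_k)$ on $S_k$. This applies to every row, so the first two columns of $A$ are $O(r_k)$ on $S_k$, and $A^{-1}$ cannot be bounded near $0$.
\end{proof}

\begin{proof}[Proof of (2)]
Take linearly independent real $\phi_1,\phi_2\in C_c^\infty(B_1)$. Then $1,\phi_1,\phi_2$ are linearly independent on $B_1$, so there are real $\alpha_1,\alpha_2\in C_c^\infty(B_1)$ with
\[
 \int(1,\phi_1,\phi_2)\,\alpha_1=(1,0,1),\qquad\int(1,\phi_1,\phi_2)\,\alpha_2=(0,-1,0).
\]
Let $\omega=[\alpha_1,\cL\phi_1]+[\alpha_2,\cL\phi_2]$. By \eqref{eq:rankone} and the Liouville theorem, a bounded solution of \eqref{eq:complex} on $\R^n$ has the form
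\[
 a=c+i(m_1\phi_1+m_2\phi_2),\qquad m_j=\int a\alpha_j .
\]
Integrating against $\alpha_1$ and $\alpha_2$ gives $m_1=c+im_2$ and $m_2=-im_1$. Hence $c=0$, and the first two columns of $A$ vanish outside $B_1$.
\end{proof}

\begin{proof}[Proof of (3)]
Let $\zeta\in C_c^\infty(B_1)$ be real and equal to $1$ near $0$, and put $u=\zeta\,(G+i)$. Then $\cL u=\delta_0+f$ with $f$ smooth and $|f|\lesssim\langle x\rangle^{-n-2s}$. The functions $1,\operatorname{Re}u,\operatorname{Im}u$ are linearly independent on $B_1$. So there are real $\beta_1,\beta_2\in C_c^\infty(B_1)$ with integral zero, $\int u\beta_1=1$, and $\int u\beta_2=i$. Define real $\alpha_1,\alpha_2$ by $f=i\alpha_1-\alpha_2$, and let $\omega=[\alpha_1,\beta_1]+[\alpha_2,\beta_2]$.

If $a$ is bounded and solves \eqref{eq:complex} in $B_1$, then $\cL a=i(m_1\beta_1+m_2\beta_2)$ in $B_1$, with $m_j=\int a\alpha_j$. So $a$ is smooth in $B_1$, as are the remaining entries of the row. Testing with mollifications of $u$ gives
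\[
 a(0)+\int af=im_1-m_2=\int af .
\]
Hence the first two columns of $A(0)$ vanish.
\end{proof}

\section{Explicit constants --- Proof of Theorem~\ref{th:explicit}}\label{s:explicit}

Now $n=1$ and $s=\frac12$. We multiply vector fields by $|x-y|^{1/2}$ and work with
\[
 \dif\nu=\frac{\dif x\dif y}{|x-y|^2},\qquad\delta u=u(x)-u(y),\qquad H=\{u\colon\delta u\in L^2(\nu)\}=\dot W^{\frac12,2}(\R).
\]
The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\nu)$. The measure $\nu$ is M\"obius invariant, and $\delta C_c^\infty(\R)$ is dense in the closed subspace $\delta H$. Let $\Pi$ be the orthogonal projection onto $(\delta H)^\perp$, the space of divergence free fields.

Put $g=\log|x|$. In the variables $x$ and $\lambda=y/x$ we have
\[
 \dif\nu=\frac{\dif x}{|x|}\,\frac{\dif\lambda}{(1-\lambda)^2},\qquad\delta g=-\log|\lambda|,\qquad\int_\R\frac{\log^2|\lambda|}{(1-\lambda)^2}\dif\lambda=\pi^2 .
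\]
Let $u$ be H\"older continuous, with exponent $\gamma$, on the circle $\R\cup\{\infty\}$. Then $\int|u(x)-u(\lambda x)|\frac{\dif x}{|x|}$ is $O(|1-\lambda|^\gamma)$ near $\lambda=1$ and $O(1+|\log|\lambda||)$ in general. So $\delta u\,\delta g\in L^1(\nu)$. Frullani's formula
\[
 \int\big(u(x)-u(\lambda x)\big)\frac{\dif x}{|x|}=2\big(u(0)-u(\infty)\big)\log|\lambda|
\]
gives
\begin{equation}\label{eq:green}
 \iint\delta u\,\delta g\dif\nu=2\pi^2\big(u(\infty)-u(0)\big).
\end{equation}
In particular $G=-g/(2\pi^2)$. Symmetrizing in $x$ and $y$, we also get for vector valued $u$
\begin{equation}\label{eq:green2}
 \iint u(x)\cdot\delta u\;\delta g\dif\nu=\frac12\iint\delta(|u|^2)\,\delta g\dif\nu=\pi^2\big(|u(\infty)|^2-|u(0)|^2\big).
\end{equation}
Fix $\zeta\in C_c^\infty(\R,[0,1])$ with $\zeta(0)=1$, and let $\zeta_R(x)=\zeta(R^{-1}\log|x|)$. Then $\|\delta\zeta_R\|^2\le2\pi^2R^{-1}\|\zeta'\|_{L^2}^2$. It follows that $\delta(\zeta_Ru)\to\delta u$ in $L^2(\nu)$ as $R\to\infty$, for every bounded $u\in H$.

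\begin{proof}[Proof of (1)]
Let $a=e+T(a\Omega_k)$ be bounded. By Lemma~\ref{la:T}, $a$ is locally H\"older continuous and belongs to $H$. For large $|x|$,
\[
 a(x)=e-\frac1{2\pi^2}\int\log|1-y/x|\,\div_{\frac12}(a\Omega_k)(y)\dif y
\]
is a smooth function of $1/x$. So $a$ is H\"older continuous on $\R\cup\{\infty\}$. Put $V=|x-y|^{1/2}a(x)\Omega_k$ and $J=V-\delta a$. The equation and antisymmetry give
\[
 J\perp\delta H,\qquad\|V\|^2=\|J\|^2+\|\delta a\|^2,\qquad a(x)\cdot J=-a(x)\cdot\delta a .
\]
By Lemma~\ref{la:wente},
\[
 \Big|\iint\zeta_R(x)\,a(x)\cdot\delta a\;\delta g\dif\nu\Big|=\big|\langle J,(\zeta_Ra)(x)\,\delta g\rangle\big|\le\frac\pi2\|J\|\,\|\delta(\zeta_Ra)\| .
\]
Letting $R\to\infty$ and using \eqref{eq:green2}, we obtain
\[
 \big||a(\infty)|^2-|a(0)|^2\big|\le\frac1{2\pi}\|J\|\,\|\delta a\|\le\frac1{4\pi}\|V\|^2 .
\]
All the properties of $a,V,J$ that we used are M\"obius invariant. So the same bound holds with $0,\infty$ replaced by any two points. The nonzero singular values of a real antisymmetric matrix occur in pairs, whence $|a\Omega_k|^2\le\frac12|a|^2|\Omega|^2$. Therefore $\osc|a|^2\le\kappa\|a\|_{L^\infty}^2$, and Lemma~\ref{la:existence} applies.
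\end{proof}

\begin{proof}[Proof of (2)]
Call $w\in L^2(\nu)$ odd if $w(-x,-y)=-w(x,y)$. For real odd $w$ let $b\in H$ be the odd function with $\delta b=w-\Pi w$, and put
\[
 Q(w)=\langle w,b(x)\,\delta g\rangle .
\]
For odd $b$,
\[
 \|\delta b\|^2\ge2\int_0^\infty\!\!\int_0^\infty\frac{|b(x)-b(y)|^2+|b(x)+b(y)|^2}{(x+y)^2}\dif x\dif y=4\int_\R b^2\frac{\dif x}{|x|}=\frac4{\pi^2}\|b(x)\delta g\|^2 .
\]
So $Q$ is continuous. For odd $u\in C_c^\infty(\R\setminus\{0\})$ consider $w=\delta u+\frac2\pi\Pi(u(x)\delta g)$. Then $b=u$, and by \eqref{eq:green2}
\[
 Q(w)=\frac2\pi\|\Pi(u(x)\delta g)\|^2,\qquad\|w\|^2=\|\delta u\|^2+\frac4{\pi^2}\|\Pi(u(x)\delta g)\|^2 .
\]
By the last assertion of Lemma~\ref{la:wente}, $Q(w)/\|w\|^2$ comes arbitrarily close to $\pi/4$. By density, this remains true for tame odd $w$.

Fix such a $w$. Let $\omega=|x-y|^{-1/2}w$ and $\Omega=\eps\omega\J$, so that $\|\Omega\|^2_{L^2_{od}}=2\eps^2\|w\|^2$ and $b=T\omega$. For small $\eps$, the Neumann series gives the unique bounded solution of $a=1+i\eps T(a\omega)$, with
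\[
 a=1+i\eps b-\eps^2T(b\omega)+O(\eps^3)\quad\text{uniformly}.
\]
We have $b(0)=0$, and $T(b\omega)(0)=-Q(w)/(2\pi^2)$ because $G=-g/(2\pi^2)$. Since $a(\infty)=1$,
\[
 1-\frac{|a(\infty)|^2}{|a(0)|^2}=\frac{Q(w)}{2\pi^2\|w\|^2}\,\|\Omega\|^2_{L^2_{od}}+O(\eps^3).
\]
The coefficient can be made arbitrarily close to $1/(8\pi)$. By the Liouville theorem, the bounded row solutions of \eqref{eq:gauge} are the fields $(ca,c_3,\dots,c_N)$ with $c\in\C$ and $c_j\in\R$. They form a space of dimension $N$, so the rows of any gauge $A$ are a basis of it. Hence $eA=(a,0,\dots,0)$ for some $e$, and the claim follows.
\end{proof}

\begin{proof}[Proof of (3)]
Write $x=\tan(\theta/2)$, $y=\tan(\theta'/2)$, and $h=\theta-\theta'$. Then $\dif\nu=\dif\theta\dif\theta'/(4\sin^2\frac h2)$. For $\tau>0$ let $\Omega=|x-y|^{-1/2}w\J$ with
\[
 w=2\sin h+4\tau\sin^2\tfrac h2\,(1+2\cos\theta)\cos\theta' .
\]
As $\tau\to0$, $\|\Omega\|^2_{L^2_{od}}=2\|w\|^2\to16\pi^2$. Let $a\in L^\infty\cap H$ solve \eqref{eq:complex} with $\omega=|x-y|^{-1/2}w$, and put $\hat a_k=\int ae^{-ik\theta}\dif\theta$. We test with $e^{-ik\theta}\in H$ and use
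\[
 \int_0^{2\pi}\frac{|1-e^{ikh}|^2}{4\sin^2\frac h2}\dif h=2\pi|k|,\qquad\int_0^{2\pi}\cot\tfrac h2\,\sin kh\dif h=2\pi\sgn k .
\]
This gives
\[
 2(|k|-\sgn k)\,\hat a_k+i\tau(\hat a_{-1}+\hat a_0+\hat a_1)\mathbf 1_{\{|k|=1\}}=0,\qquad k\in\mathbb Z .
\]
The case $k=1$ shows that $\hat a_{-1}+\hat a_0+\hat a_1=0$. Then $\hat a_k=0$ for $k\ne0,1$, and so $a=c(1-e^{i\theta})$. Thus the first two columns of any solution $A\in L^\infty\cap H$ tend to zero as $x\to0$, and there is no gauge.
\end{proof}

\appendix

\section{Unique continuation}

The following property is well known; see \cite{GSU20}. We include a proof for our growth class, by the moment argument that goes back to M.~Riesz \cite{Ri38}.

\begin{lemma}\label{la:ucp}
Let $\int|u|\langle y\rangle^{-n-2s}\dif y<\infty$. If $u=0$ and $\cL u=0$ in an open ball $E$, then $u=0$ a.e.
\end{lemma}

\begin{proof}
We may assume that $E$ is centered at $0$. For multi-indices $\gamma$ and integers $k\ge|\gamma|$ put
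\[
 I_{\gamma,k}(x)=\int_{\R^n\setminus E}u(y)\,(y-x)^\gamma|y-x|^{-n-2s-2k}\dif y,\qquad x\in E .
\]
The hypothesis says $I_{0,0}=0$. Since $\Delta I_{0,k}=(n+2s+2k)(2s+2k+2)I_{0,k+1}$, all $I_{0,k}$ vanish. The identity
\[
 \partial_jI_{\gamma,k}=-\gamma_jI_{\gamma-e_j,k}+(n+2s+2k)I_{\gamma+e_j,k+1}
\]
and induction on $|\gamma|$ show that all $I_{\gamma,k}$ vanish. Take $x=0$ and $k=|\gamma|$. We find that the image of the finite measure $u(y)|y|^{-n-2s}\dif y$ under $y\mapsto y/|y|^2$ has vanishing moments. This image has compact support, so it is zero.
\end{proof}

\section{A sharp Wente-type inequality}

We use the notation of Section~\ref{s:explicit}.

\begin{lemma}\label{la:wente}
For $u\in H\cap L^2(\dif x/|x|)$,
\[
 \|\Pi(u(x)\,\delta g)\|\le\frac\pi2\|\delta u\| .
\]
For $u=\sgn(x)\zeta_R(x)$ the quotient of the two sides tends to $1$ as $R\to\infty$.
\end{lemma}

\begin{proof}
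For fixed $\lambda=y/x$ we take the Fourier transform in $x$ on the multiplicative group $\R\setminus\{0\}$. Its characters are $\chi(x)=|x|^{i\tau}$ and $\chi(x)=\sgn(x)|x|^{i\tau}$, $\tau\in\R$. This identifies $L^2(\nu)$ with the square integrable functions of $\chi$ with values in $\mathcal H=L^2(\dif\lambda/(1-\lambda)^2)$. Put $v_\chi(\lambda)=1-\chi(\lambda)$ and $\Lambda(\lambda)=\log|\lambda|$. For $b\in H\cap L^2(\dif x/|x|)$ the field $\delta b$ becomes $\hat b(\chi)v_\chi$, while $u(x)\delta g$ becomes $-\hat u(\chi)\Lambda$. The cutoffs $\zeta_R$ show that these fields $\delta b$ are dense in $\delta H$. So $\delta H$ corresponds to the functions with values in $\C v_\chi$ for a.e. $\chi$, and
\[
 \|\Pi(u(x)\delta g)\|^2=\int\dist_{\mathcal H}(\Lambda,\C v_\chi)^2|\hat u|^2\dif\chi,\qquad
 \|\delta u\|^2=\int\|v_\chi\|_{\mathcal H}^2|\hat u|^2\dif\chi .
\]
We substitute $\lambda=\pm e^\xi$ and use the classical integrals
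\[
 \int_\R\frac{1-\cos\tau\xi}{2\sinh^2(\xi/2)}\dif\xi=2\pi\tau\coth\pi\tau-2,\qquad
 \int_\R\frac{1\mp\cos\tau\xi}{2\cosh^2(\xi/2)}\dif\xi=2\mp\frac{2\pi\tau}{\sinh\pi\tau}.
\]
With $t=\pi\tau/2$ they give $\|v_\chi\|_{\mathcal H}^2=4M(t)$, where $M(t)=t\,\vartheta(t)$. Here $\vartheta=\tanh$ for the even characters and $\vartheta=\coth$ for the odd ones.

The real part of $\langle\Lambda,v_\chi\rangle_{\mathcal H}$ vanishes by the symmetry $\lambda\mapsto1/\lambda$. Differentiating $\|v_\chi\|^2_{\mathcal H}$ in $\tau$ therefore gives $|\langle\Lambda,v_\chi\rangle_{\mathcal H}|=\pi|M'(t)|$. Since $\|\Lambda\|^2_{\mathcal H}=\pi^2$,
\[
 \dist_{\mathcal H}(\Lambda,\C v_\chi)^2=\pi^2\Big(1-\frac{M'^2}{4M}\Big).
\]
In both cases $\vartheta'=1-\vartheta^2$, so $M'=t+\vartheta(1-M)$. Hence
\[
 M'^2\ge4t\vartheta(1-M)=4M(1-M).
\]
It follows that $\dist_{\mathcal H}(\Lambda,\C v_\chi)^2\le\pi^2M=\frac{\pi^2}4\|v_\chi\|^2_{\mathcal H}$, which proves the inequality.

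Equality holds at the character $\sgn$, where $M=1$ and $M'=0$. The transform of $\sgn(x)\zeta_R(x)$ is supported on the odd characters, where it is a multiple of $\hat\zeta(R\tau)$. It concentrates at $\tau=0$ as $R\to\infty$, and the last assertion follows by dominated convergence.
\end{proof}

\end{document}
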